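\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Khintchine's theorem for Kleinian groups with an arbitrary target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khintchine's theorem for a geometrically finite Kleinian group gives the Patterson--Sullivan measure of the set of points that are $\psi$-approximable by the orbit of a parabolic or hyperbolic fixed point. For other targets, Fishman, Simmons and Urba\'nski found one sufficient condition for full measure and a different one for zero measure. We give the exact criterion for every limit point and every non-increasing $\psi$. We also determine when their condition for full measure is necessary. For a Fuchsian group with cusps, it is necessary for all targets if and only if the critical exponent exceeds $3/4$, and for almost all targets if and only if it exceeds $2/3$.
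\end{abstract}

\maketitle

\section{Introduction}
Khintchine's theorem \cite{Khi24} decides, by the divergence of a series, whether almost every real number can be approximated by rationals at a given monotonic rate. The rationals are the orbit of the cusp of the modular group, and Patterson \cite{Pat76} extended the theorem to orbits of other Fuchsian groups. The theory for Kleinian groups was developed by Sullivan \cite{Sul82}, Stratmann \cite{Str94}, and Stratmann and Velani \cite{SV95}. In these works the point whose orbit is used, which we call the \emph{target}, is a fixed point of an element of the group. Here we allow it to be any limit point.

\subsection{Khintchine's theorem for Kleinian groups}
Let $G$ be a non-elementary geometrically finite Kleinian group acting on the unit ball $\mathbb B\subset\mathbb R^{n+1}$, with hyperbolic distance $d$ and origin $o$. Let $\Lambda$ be its limit set, $\delta$ its critical exponent, and $\mu$ its Patterson--Sullivan probability measure. Put $|g|=d(o,go)$. For $y\in\Lambda$ and a non-increasing function $\psi:[1,\infty)\to(0,\infty)$, let
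$$W_y(\psi)=\{x\in\Lambda : |x-gy|<\psi(e^{|g|})\text{ for infinitely many }g\in G\}.$$
The classical result, in the final form due to Beresnevich, Dickinson and Velani \cite{BDV06}, reads as follows (see \cite[Theorem KT]{BGSV18}).

\begin{theorem*}
Let $y$ be a parabolic fixed point of rank $k$ if $G$ has cusps, and a hyperbolic fixed point otherwise. Put $w=2\delta-k$ in the first case and $w=\delta$ in the second. Then $\mu(W_y(\psi))$ is $0$ or $1$ according as $\sum_{q\geq1}(e^q\psi(e^q))^{w}$ converges or diverges.
\end{theorem*}

Fishman, Simmons and Urba\'nski \cite[Theorem 8.1]{FSU18} considered arbitrary targets, for a much wider class of groups, assuming that $t\psi(t)$ is non-increasing. In our setting their series is equivalent to
\begin{equation}\label{FSU}
\sum_{q=1}^\infty\mu\bigl(B(y,e^q\psi(e^q))\bigr).
\end{equation}
They proved that its divergence gives full measure, and that its convergence gives zero measure if $y$ is parabolic. For other $y$, their condition for zero measure concerns a different series, the sum of the measures of the approximating balls about the points $gy$. The two conditions match when $\mu$ is Ahlfors regular, as for lattices and convex cocompact groups. In general they do not, and it is pointed out in \cite{FSU18} that a complete analogue of Khintchine's theorem is obtained there only in special cases. We obtain one for all geometrically finite groups and all targets in $\Lambda$.

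Fix a standard family of horoballs for $G$. They are open, pairwise disjoint and permuted by $G$, there is one at each parabolic fixed point, and none contains $o$. A point is \emph{thick} if it lies in none of them. Let $\rho(z)$ be the distance from $z$ to the set of thick points, and define
$$\omega(z)=\begin{cases}e^{(k-\delta)\rho(z)}&\text{if $z$ lies in a horoball of rank $k$},\\ 1&\text{if $z$ is thick}.\end{cases}$$
For $x\in\partial\mathbb B$, let $x_t$ be the point at distance $t$ from $o$ on the ray towards $x$.

\begin{definition}
Let $y\in\Lambda$ and $\ell\geq0$. An integer $s\geq0$ is \emph{$\ell$-reduced} if $y_t$ is thick for some $t\in[s,2s+\ell]$. We put
$$P_s(\ell)=\omega(y_s)\,\omega(y_{2s+\ell})\,e^{-\delta(s+\ell)},\qquad V_y(\ell)=\sum_{s\text{ is $\ell$-reduced}}P_s(\ell).$$
\end{definition}

Thus $V_y$ is an explicit function of the cusp excursions of the ray towards $y$.

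\begin{theorem}\label{thm1}
Let $y\in\Lambda$, let $\psi$ be non-increasing, and put
$$\ell_q=\max\{0,-\log(e^q\psi(e^q))\}.$$
Then
$$\mu(W_y(\psi))=\begin{cases}0&\text{if }\ \sum_{q=1}^\infty V_y(\ell_q)<\infty,\\ 1&\text{if }\ \sum_{q=1}^\infty V_y(\ell_q)=\infty.\end{cases}$$
\end{theorem}

The term $P_0(\ell)$ is comparable to $\mu(B(y,e^{-\ell}))$, so it accounts for the series \eqref{FSU}. The other terms can change the answer. Call $y$ \emph{regular} if $\mu(W_y(\psi))=0$ for every non-increasing $\psi$ for which \eqref{FSU} converges.

\begin{theorem}\label{thm2}
Suppose that $G$ has cusps, with least rank $k_{\min}$ and greatest rank $k_{\max}$.
\begin{enumerate}
\item[(i)] If $3k_{\max}<4\delta$ and $\max\{\delta,k_{\max}\}<2k_{\min}$, then every $y\in\Lambda$ is regular. Otherwise the regular points form a meagre subset of $\Lambda$.
\item[(ii)] If $2k_{\max}<3\delta$ and $\delta<2k_{\min}$, then $\mu$-almost every $y$ is regular. Otherwise $\mu$-almost no $y$ is regular.
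\end{enumerate}
Whenever $y$ is not regular, this is witnessed by a function $\psi$ for which $t\psi(t)$ is non-increasing.
\end{theorem}

For Fuchsian groups the two conditions are $\delta>3/4$ and $\delta>2/3$. A group acting on hyperbolic $3$-space with cusps of both ranks always has targets that are not regular.

\subsection{Strategy of proofs}
Suppose that $|g|$ is about $q$ and that the segment from $o$ to $g^{-1}o$ follows the ray towards $y$ for time $s$. Up to constants, the inequality $|x-gy|<e^{-q-\ell}$ then says that the ray towards $x$ follows the segment $g[y_s,y_{2s+\ell}]$ during the time interval $[q-s,q+\ell]$. The geodesics that follow this segment form a tube of Bowen--Margulis--Sullivan measure comparable to $P_s(\ell)$.

When the segment lies inside one horoball, many parabolic translates of the tube overlap. We show that such tubes contribute no more than a constant times the reduced ones (Lemma \ref{unreduced}), which gives the convergence part. For the divergence part we keep only reduced tubes, and prove that their projections are quasi-independent on average (Theorem \ref{thm3}). The main difficulty is that one long cusp excursion can contain both the end of one event and the beginning of another. Theorem \ref{thm2} follows by comparing $V_y$ with $P_0$.

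\subsection*{Remarks}
If $y$ is parabolic of rank $k$, then only boundedly many $s$ are reduced, and $V_y(\ell)\asymp_y e^{-(2\delta-k)\ell}$. If $\rho(y_t)$ is bounded, then $V_y(\ell)\asymp_y e^{-\delta\ell}$. So Theorem \ref{thm1} contains the classical theorem. The restriction to reduced $s$ cannot be dropped, since the unrestricted sum is infinite when $y$ is parabolic and $4\delta\leq3k$. We do not treat geometrically infinite groups or the other spaces considered in \cite{FSU18}.

The use of the geodesic flow for such problems goes back to Sullivan \cite{Sul82}; see also Hersonsky and Paulin \cite{HP10} for geodesics that follow a fixed closed geodesic. Step 1 in the proof of Theorem \ref{thm3} is a geometric form of the overlap estimates for cylinders of Chernov and Kleinbock \cite{CK01}. The passage to an invariant set by varying the constants in $\psi$ is as in \cite{FSU18}.

\section{Preliminaries}
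Implied constants depend only on $G$, the horoballs, and the radii $R,C$ appearing in the statement at hand. We use the following known facts, for which see \cite{Bow93}, \cite{Sul84} and \cite{SV95}.
\begin{enumerate}
\item[(G1)] There are finitely many orbits of horoballs, and their ranks satisfy $1\leq k<2\delta$. There is $C_0$ such that every thick point on a geodesic with both ends in $\Lambda\cup\{o\}$ is within $C_0$ of $Go$.
\item[(G2)] Take upper half-space coordinates in which a given horoball of rank $k$ is the region of height greater than $1$. A subgroup of finite index in its stabilizer acts by Euclidean isometries, and acts cocompactly by translations on a $k$-dimensional affine subspace $\Pi\subset\mathbb R^n$. Both $\Lambda\setminus\{\infty\}$ and $Go$ lie within bounded Euclidean distance of $\Pi$.
\item[(G3)] The measure $\mu$ is non-atomic and ergodic. It satisfies the global measure formula \cite[Theorem 2]{SV95}:
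$$\mu(B(x,e^{-t}))\asymp\omega(x_t)e^{-\delta t}\qquad(x\in\Lambda,\ t\geq0).$$
\end{enumerate}
Let $b$ be the maximum of $|k-\delta|$ over the ranks $k$, with $b=0$ if there are no cusps. Then $\kappa:=\delta-b$ is positive and $\log\omega$ is $b$-Lipschitz. Hence $\mu$ is doubling, and
\begin{equation}\label{lip}
\omega(z')e^{-\delta d(z,z')}\leq\omega(z)e^{-\kappa d(z,z')}.
\end{equation}

Geodesics have unit speed. We also use these elementary facts.
\begin{enumerate}
\item[(H1)] The distance between two geodesics is a convex function of time. It is non-increasing if they have the same forward endpoint.
\item[(H2)] We have $|x-x'|\ll e^{-t}$ if and only if $d(x_t,x'_t)\ll1$.
\item[(H3)] The geodesic from $\xi$ to $x$ has distance $-\log|\xi-x|+O(1)$ from $o$. Suitably parametrized, it is within $O(1)$ of $x_t$ at every time $t\geq\max\{0,-\log|\xi-x|\}$.
\item[(H4)] If a geodesic lies in a horoball exactly during $(t_0,t_1)$, where $t_1\leq\infty$, then its depth at a time $t\in(t_0,t_1)$ is $\min\{t-t_0,t_1-t\}+O(1)$.
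\end{enumerate}
An interval as in (H4) is called an \emph{excursion}. We write $v^\pm$ for the endpoints of a geodesic $v$.

\begin{lemma}\label{follow}
Let $v$ be a geodesic ray, $x\in\partial\mathbb B$ and $a\geq0$. Suppose that $d(v(0),x_a)\leq R$ and $d(v(t),x_{a+t})\leq R$, where $t$ is large in terms of $R$. Then $|v^+-x|\ll e^{-a-t}$.
\end{lemma}
\begin{proof}
Take Gromov products based at $v(t)$. We have $(o|v(0))\geq t-R$ and $(v(0)|v^+)=0$, so hyperbolicity gives $(o|v^+)\ll1$. The ray from $o$ to $v^+$ therefore passes within $O(1)$ of $v(t)$, and hence of $x_{a+t}$. Now apply (H2).
\end{proof}

From now on $y$ is fixed and $V=V_y$. Suppose that $\ell\geq1$ and that $s$ is not $\ell$-reduced. Then $[s,2s+\ell]$ lies in an excursion $(t_0,t_1)$ of the ray towards $y$. Put
\begin{equation}\label{ends}
s_0=\lfloor t_0\rfloor,\qquad s_1=\lceil(t_1-\ell)/2\rceil\quad(\text{if }t_1<\infty).
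\end{equation}
These integers are $\ell$-reduced, because $t_i\in[s_i,2s_i+\ell]$. Since $s<s_1$ and $2s_1+\ell=t_1+O(1)$, inequality \eqref{lip} gives
\begin{equation}\label{exit}
\omega(y_s)e^{-\delta(t_1-s)}\ll e^{-\kappa(s_1-s)}P_{s_1}(\ell).
\end{equation}

\begin{lemma}\label{V}
Let $\ell,j\geq0$.
\begin{enumerate}
\item[(a)] If $s$ is $\ell$-reduced, then $P_s(\ell)\leq e^{-\kappa(s+\ell)}$. Also,
$$e^{-2\delta\ell}\leq P_0(\ell)\leq V(\ell)\ll e^{-\kappa\ell}.$$
\item[(b)] We have $V(\ell+j)\geq e^{-2\delta j}V(\ell)$.
\item[(c)] If $\ell\geq1$, then $V(\ell+j)\ll e^{-\kappa j/3}V(\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first bound in (a), apply \eqref{lip} in both directions from a thick point of $[y_s,y_{2s+\ell}]$. Next, the Lipschitz bound gives
$$e^{-2\delta j}P_s(\ell)\leq P_s(\ell+j)\leq e^{-\kappa j}P_s(\ell).$$
The integer $0$ is always reduced, and $\ell$-reduced integers are $(\ell+j)$-reduced. This proves the rest of (a), and (b).

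For (c), it remains to consider those $s$ that are $(\ell+j)$-reduced but not $\ell$-reduced. For them $t_1\leq2s+\ell+j$, so $0<s_1-s\leq j/2+1$. By \eqref{lip} and \eqref{exit},
$$P_s(\ell+j)\leq\omega(y_s)e^{-\delta(t_1-s)}e^{-\kappa(2s+\ell+j-t_1)}\ll e^{-\kappa(j-(s_1-s))}P_{s_1}(\ell)\ll e^{-\kappa j/2}P_{s_1}(\ell).$$
Each $s_1$ arises from at most $j/2+1$ values of $s$, and (c) follows.
\end{proof}

Let $\Omega$ be the space of geodesics $v:\mathbb R\to\mathbb B$ with $v^\pm\in\Lambda$. It carries the Bowen--Margulis--Sullivan measure
$$d\nu(v)=|v^--v^+|^{-2\delta}\,d\mu(v^-)\,d\mu(v^+)\,dt,$$
where $t$ records the parametrization. This measure is invariant under $G$ and under time shifts. The induced measure $m$ on $G\backslash\Omega$ is finite \cite{Sul84}. We regard $m$ as a measure on $G$-invariant Borel sets $E\subset\Omega$, normalized so that
\begin{equation}\label{unfold}
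\int_EN_T\,dm=\nu(T\cap E),\qquad N_T(v):=\#\{g\in G:gv\in T\},
\end{equation}
for all Borel sets $T\subset\Omega$.

\begin{lemma}\label{product}
Let $f\in G$, $u\in\mathbb R$, and $Y=\{v\in\Omega:d(v(u),fo)\leq C\}$.
\begin{enumerate}
\item[(a)] For Borel sets $U,U'\subset\Lambda$,
$$\nu\{v\in Y:f^{-1}v^-\in U,\ f^{-1}v^+\in U'\}\ll\mu(U)\mu(U').$$
There is a constant $C_1$ such that the reverse bound holds if $U=\Lambda$ and $C\geq C_1$.
\item[(b)] Let $z\in\mathbb B$ and $t\geq u$. The points $f^{-1}v^+$ with $v\in Y$ and $d(v(t),z)\leq C$ lie in a set of measure $\ll\omega(z)e^{-\delta|t-u|}$. For $t\leq u$ the same holds with $v^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $f$ to be the identity. Part (a) follows from (H3) and the fact that all balls of some fixed small radius have measure at most $1/2$. In (b), each point $x$ in question satisfies $d(x_{|t-u|},z)\leq2C$ by (H1). By (H2), all of them lie within $O(e^{-|t-u|})$ of any one of them, and (G3) applies.
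\end{proof}

\begin{definition}
For $q\in\mathbb N$, an integer $s\geq0$ and $\ell\geq0$, define the \emph{tube}
$$T_R(q,s,\ell)=\{v\in\Omega:d(v(q-s),y_s)\leq R,\ d(v(q+\ell),y_{2s+\ell})\leq R\},$$
and let $E_R(q,s,\ell)=G\,T_R(q,s,\ell)$.
\end{definition}
By (H1), a geodesic $v$ in the tube satisfies $d(v(t),y_{t-q+2s})\leq R$ for all $t\in[q-s,q+\ell]$.

\begin{lemma}\label{measure}
There is $R_0$ such that, for $R\geq R_0$,
$$m(E_R(q,s,\ell))\leq\nu(T_R(q,s,\ell))\asymp P_s(\ell).$$
If $s$ is $\ell$-reduced, then $m(E_R(q,s,\ell))\asymp P_s(\ell)$.
\end{lemma}
\begin{proof}
Write $T$ for the tube, and let $v\in T$. Then $|v^+-y|\ll e^{-2s-\ell}$: this is trivial if $s+\ell$ is bounded, and otherwise it is Lemma \ref{follow}. Also $|v^--v^+|\gg e^{-s}$ by (H3). For fixed endpoints, the possible parametrizations have length at most $2R$. Splitting according to the size $e^{-j}$ of $|v^--v^+|$, and using (G3) and \eqref{lip}, we obtain
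$$\nu(T)\ll\omega(y_{2s+\ell})e^{-\delta(2s+\ell)}\sum_{j=0}^s\omega(y_j)e^{\delta j}\ll P_s(\ell).$$

Conversely, by (G3) and \eqref{lip} there is a constant $K\geq1$ such that the annulus $e^{-s}/K\leq|\xi-y|\leq e^{-s}$ has measure $\gg\omega(y_s)e^{-\delta s}$. Take $\xi$ in this annulus and $x\in B(y,e^{-2s-\ell}/(2K))$. Then $|\xi-x|\asymp e^{-s}$. If $R_0$ is large, (H2) and (H3) show that a unit interval of parametrizations of the geodesic from $\xi$ to $x$ lies in $T$. Hence $\nu(T)\gg P_s(\ell)$.

Finally, $N_T\geq1$ on $GT$. If $s$ is reduced, then at one fixed time all geodesics in $T$ are within $R+C_0$ of one orbit point, so $N_T\ll1$. The claims about $m$ follow from \eqref{unfold}.
\end{proof}

\begin{lemma}\label{exits}
For $z\in\mathbb B$, let $S(z)$ be the set of $f\in G$ such that $fo$ is within $C$ of $z$, or within $C$ of a horoball that comes within $C$ of $z$. Then
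$$\sum_{f\in S(z)}e^{-\delta d(z,fo)}\ll\omega(z).$$
\end{lemma}
\begin{proof}
There are $O(1)$ elements of the first kind, and if there are any, then $\omega(z)\asymp1$. By disjointness, only $O(1)$ horoballs come within $C$ of $z$. Fix one, of rank $k$. After moving $z$ a bounded distance, we may assume that it lies in this horoball, at height $h=e^{\rho(z)}$ in the coordinates of (G2).

The orbit points within $C$ of the horoball have height $\asymp1$ and lie near $\Pi$. By discreteness, $O(r^k)$ of them are within horizontal distance $r\geq1$ of $z$. One at horizontal distance $r$ satisfies $e^{d(z,fo)}\gg(h^2+r^2)/h$. As $k<2\delta$, their total contribution is
$$\ll\sum_{i\geq0}(2^ih)^k(4^ih)^{-\delta}\ll h^{k-\delta}=\omega(z).$$
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\subsection{The convergence part}
We first show that the reduced tubes control all the tubes.

\begin{lemma}\label{unreduced}
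If $R\geq R_0$ and $\ell\geq1$, then $\sum_{s\geq0}m(E_R(q,s,\ell))\ll V(\ell)$.
\end{lemma}
\begin{proof}
Lemma \ref{measure} deals with reduced $s$. So let $[s,2s+\ell]$ lie in an excursion $(t_0,t_1)$ into a horoball of rank $k$. Put $\rho=\rho(y_s)$, $\rho'=\rho(y_{2s+\ell})$ and $r=e^{\min\{\rho,\rho'\}}$.

In the coordinates of (G2), the points $y_s$ and $y_{2s+\ell}$ have height at least $r$. Their vertical projections lie within $O(1)$ of $\Pi$, because those of $o$ and of $y$ (if $y\neq\infty$) do. There are $\gg r^k$ elements of the stabilizer that translate $\Pi$ by at most $r$, and each of them moves both points by hyperbolic distance $O(1)$. So for $T=T_{R+O(1)}(q,s,\ell)$ we have $N_T\gg r^k$ on $E_R(q,s,\ell)$. By \eqref{unfold} and Lemma \ref{measure},
\begin{equation}\label{mult}
m(E_R(q,s,\ell))\ll e^{-k\min\{\rho,\rho'\}}P_s(\ell).
\end{equation}

Since $2s<t_1$, (H4) gives
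$$\rho=s-t_0+O(1),\qquad\rho'=\min\{2s+\ell-t_0,\ t_1-2s-\ell\}+O(1).$$
Let $s_0,s_1$ be as in \eqref{ends}. If $t_1-2s-\ell\geq s-t_0$, then $\rho'\geq\rho-O(1)$, and by \eqref{lip} the right side of \eqref{mult} is
$$\ll e^{-\delta(s-t_0)}\omega(y_{2s+\ell})e^{-\delta(s+\ell)}\ll e^{-2\kappa(s-s_0)}P_{s_0}(\ell).$$
Otherwise $\rho'=t_1-2s-\ell+O(1)\leq\rho+O(1)$, and by \eqref{exit} it is
$$\ll\omega(y_s)e^{-\delta(t_1-s)}\ll e^{-\kappa(s_1-s)}P_{s_1}(\ell).$$
Thus the excursion contributes $\ll P_{s_0}(\ell)+P_{s_1}(\ell)$, where the second term is absent if $t_1=\infty$. The excursions involved are disjoint and longer than $1$, so each reduced integer occurs as $s_0$ or $s_1$ only $O(1)$ times.
\end{proof}

\begin{proof}[Proof of the convergence part of Theorem \ref{thm1}]
By Lemma \ref{V}(a), convergence forces $\ell_q\to\infty$. Suppose that $x\in\Lambda$ and $|x-gy|<\psi(e^{|g|})$, with $q=\lfloor|g|\rfloor$ large. Then $|x-gy|<e^{-q-\ell_q}$. Let $\sigma=(o|gy)_{go}\in[0,|g|]$ and $s=\lfloor\sigma\rfloor$. The triangle with vertices $o$, $go$, $gy$ is thin, so
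$$d\bigl((gy)_t,\ g(y_{t-|g|+2\sigma})\bigr)\ll1\qquad(t\geq|g|-\sigma).$$
Together with (H2), this gives
$$d(x_{q-s},g(y_s))\ll1,\qquad d(x_{q+\ell_q},g(y_{2s+\ell_q}))\ll1.$$
By (H1), there is a constant $R\geq R_0$ such that every $v\in\Omega$ with $v^+=x$ and $d(v(0),o)\leq C_1$ belongs to $E_R(q,s,\ell_q)$. Therefore
$$\{v\in\Omega:v^+\in W_y(\psi),\ d(v(0),o)\leq C_1\}\subset\limsup_{q\to\infty}\bigcup_{s\geq0}E_R(q,s,\ell_q).$$
The right side is $m$-null by Lemma \ref{unreduced} and the Borel--Cantelli lemma, and hence $\nu$-null. Lemma \ref{product}(a) now gives $\mu(W_y(\psi))=0$.
\end{proof}

\subsection{Quasi-independence on average}
Put $R=R_0$ and $M=2\delta/\kappa$. Let $\mathcal Q\subset\mathbb N$, and let $L_q\geq1$ for $q\in\mathcal Q$ be numbers satisfying
\begin{equation}\label{sep}
|(q+L_q)-(q'+L_{q'})|\geq1\qquad(q\neq q').
\end{equation}
An \emph{index} is a pair $\lambda=(q,s)$ such that $q\in\mathcal Q$, $s$ is $L_q$-reduced, and $s\leq ML_q$. For an index we write
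$$T_\lambda=T_R(q,s,L_q),\qquad E_\lambda=GT_\lambda,\qquad P_\lambda=P_s(L_q).$$

\begin{theorem}\label{thm3}
For every finite set $\mathcal F$ of indices,
$$\sum_{\lambda,\lambda'\in\mathcal F}m(E_\lambda\cap E_{\lambda'})\ll\Sigma+\Sigma^2,\qquad\text{where }\ \Sigma=\sum_{\lambda\in\mathcal F}P_\lambda.$$
\end{theorem}
\begin{proof}
To $\lambda=(q,s)$ attach the interval $I=[\alpha,\beta]=[q-s,q+L_q]$ and the path $\gamma(t)=y_{t-q+2s}$ for $t\in I$. A \emph{thick time} of $\lambda$ is a $t\in I$ for which $\gamma(t)$ is thick. Every index has one. Primed letters refer to $\lambda'$. By \eqref{unfold},
$$m(E_\lambda\cap E_{\lambda'})\leq\nu(T_\lambda\cap E_{\lambda'}).$$

\textit{Step 1. Pairs for which $I\cap I'$ contains a thick time $t$ of $\lambda$ or of $\lambda'$.}
We may assume that $T_\lambda\cap E_{\lambda'}\neq\emptyset$. Then $\gamma(t)$ and $\gamma'(t)$ are both within $O(1)$ of $Go$, so $T_\lambda\cap gT_{\lambda'}\neq\emptyset$ for only $O(1)$ elements $g$. Fix such a $g$, and a geodesic $v$ in the intersection. Write $I\cup I'=[\alpha_*,\beta_*]$. Lemma \ref{product}, applied at time $t$, gives
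$$\nu(T_\lambda\cap gT_{\lambda'})\ll\omega(v(\alpha_*))\,\omega(v(\beta_*))\,e^{-\delta(\beta_*-\alpha_*)}.$$
By \eqref{lip}, the right side is $\ll P_\lambda e^{-\kappa(\alpha-\alpha_*+\beta_*-\beta)}$, and likewise for $\lambda'$. Taking the geometric mean, we obtain
$$m(E_\lambda\cap E_{\lambda'})\ll(P_\lambda+P_{\lambda'})\,e^{-\kappa(|\alpha-\alpha'|+|\beta-\beta'|)/2}.$$
By \eqref{sep}, the points $(\alpha,\beta)$ of distinct indices are at distance at least $1$. So these pairs contribute $O(\Sigma)$.

\textit{Step 2. Decomposition at the first return.}
For the remaining pairs we may assume by symmetry that $\beta\leq\beta'$. The thick times of $\lambda$ lie outside $I'$, so $\alpha<\alpha'$. The first thick time $t'$ of $\lambda'$ lies outside $I$, and therefore $t'>\beta$. Fix $\lambda$. It suffices to show that the sum of $\nu(T_\lambda\cap E_{\lambda'})$ over such $\lambda'\in\mathcal F$ is $\ll P_\lambda(\Sigma+1)$.

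Let $v\in T_\lambda\cap E_{\lambda'}$. Let $u(v)$ be the first time $u\geq\beta$ at which $d(v(u),fo)\leq R+C_0$ for some $f\in G$. By (G1) we have $u(v)\leq t'$, and $v$ stays in a single horoball during $[\beta,u(v))$. Put $z=\gamma(\beta)$. Then $f\in S(z)$, in the notation of Lemma \ref{exits} with radius $2R+C_0$, and
$$u(v)=u_f+O(1),\qquad\text{where }\ u_f:=\beta+d(z,fo).$$

Suppose that $u(v)>\alpha'$. The path $\gamma'$ then lies in one horoball during $[\alpha',t')$ and leaves it at time $t'$. Its depth at time $u(v)$ is $O(1)$. By (H4), $u(v)$ is within $O(1)$ of $t'$ or of the entry time, and the entry time precedes $\alpha'$. So in all cases, for a suitable constant $C$, at least one of the following holds:
$$\text{(A)}\quad u_f\leq\alpha'+C,\qquad\qquad\text{(B)}\quad|u_f-t'|\leq C.$$

Enlarging $C$ if necessary, we also have $v\in Y_f:=\{v\in T_\lambda:d(v(u_f),fo)\leq C\}$. By Lemma \ref{product}(b), the points $f^{-1}v^-$ with $v\in Y_f$ lie in a set of measure
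$$\ll\omega(\gamma(\alpha))e^{-\delta(u_f-\alpha)}=P_\lambda\pi_f,\qquad\pi_f:=\frac{e^{-\delta d(z,fo)}}{\omega(z)}.$$
Let $U(f,\lambda')=\{f^{-1}v^+:v\in Y_f\cap E_{\lambda'}\}$, which is a compact set. Lemma \ref{product}(a) yields
$$\nu(T_\lambda\cap E_{\lambda'})\ll P_\lambda\sum_{\substack{f\in S(z)\\ \text{(A) or (B)}}}\pi_f\,\mu(U(f,\lambda')).$$
Lemma \ref{exits} says that $\sum_{f\in S(z)}\pi_f\ll1$. So we fix $f$, and show that the sum of $\mu(U(f,\lambda'))$ is $O(\Sigma)$ over the $\lambda'$ satisfying (A), and $O(1)$ over those satisfying (B).

\textit{Step 3. Indices satisfying \textup{(A)}.}
Let
$$Z=\{w\in\Omega:w^+\in U(f,\lambda'),\ d(w(u_f),o)\leq C_1\}.$$
For $w\in Z$, choose $v\in Y_f\cap E_{\lambda'}$ with $f^{-1}v^+=w^+$. By (H1), the geodesics $w$ and $f^{-1}v$ are within $O(1)$ of each other from time $u_f-C$ onwards, and in particular on $I'$. Hence $Z\subset E_{R'}(q',s',L_{q'})$ for a constant $R'\geq R$. As $N_Z\ll1$, Lemma \ref{product}(a), \eqref{unfold} and Lemma \ref{measure} give
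$$\mu(U(f,\lambda'))\ll\nu(Z)\ll m(E_{R'}(q',s',L_{q'}))\ll P_{\lambda'}.$$
The sum over $\lambda'$ is $O(\Sigma)$.

\textit{Step 4. Indices satisfying \textup{(B)}.}
Every $v\in Y_f$ is within $O(1)$ of $fo$ at time $t'$, and $\gamma'(t')$ is within $C_0$ of $Go$. So $Y_f$ meets $gT_{\lambda'}$ for only $O(1)$ elements $g$. By Lemma \ref{product}(b) and \eqref{lip},
$$\mu(U(f,\lambda'))\ll\omega(\gamma'(\beta'))e^{-\delta(\beta'-t')}\leq e^{-\kappa(\beta'-t')}\ll e^{-\kappa h},$$
where $h=\beta'-u_f\geq-C$. The number $h$ depends only on $q'$, and its values are $1$-separated by \eqref{sep}. It is therefore enough to show that, for fixed $q'$, condition (B) holds for $O(1+|h|)$ values of $s'$.

Write $L=L_{q'}$. If $h\geq L/2-C$, the claim follows from $s'\leq ML$. Suppose that $h<L/2-C$. Let $\tau(s')$ be the least $\tau\geq s'$ for which $y_\tau$ is thick. Then $\beta'-t'=2s'+L-\tau(s')$, so (B) reads
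\begin{equation}\label{count}
|2s'+L-\tau(s')-h|\leq C.
\end{equation}
It follows that
$$2s'+L/2<\tau(s')\leq(2M+1)L.$$
If two such integers satisfy $\tau(s')<\tau(s'')$, then $s''>\tau(s')$, and so $\tau(s'')>2\tau(s')$. Hence $\tau(s')$ takes only $O(1)$ values. By \eqref{count}, each value comes from $O(1)$ integers $s'$. This proves the claim and the theorem.
\end{proof}

\subsection{From quasi-independence to full measure}
\begin{proof}[Proof of the divergence part of Theorem \ref{thm1}]
Let $W^*$ be the set of $x\in\Lambda$ such that, for every $K\in\mathbb N$,
\begin{equation}\label{star}
|x-gy|<e^{-K}\psi(e^{|g|+K})
\end{equation}
holds for infinitely many $g\in G$. It is a Borel subset of $W_y(\psi)$. It is $G$-invariant, since each $f\in G$ is $e^{|f|}$-Lipschitz on the sphere and $|fg|\leq|f|+|g|$. By ergodicity, it suffices to prove that $\mu(W^*)>0$.

By Lemma \ref{V}(b), the series $\sum_qV(\ell_{q+K}+2K)$ diverges for each fixed $K$. We can therefore choose non-decreasing positive integers $K_q\to\infty$ such that
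$$\sum_qV(L_q)=\infty,\qquad\text{where }\ L_q:=\ell_{q+K_q}+2K_q.$$
Since $q+\ell_q=\max\{q,-\log\psi(e^q)\}$ is non-decreasing, so is $q+L_q$. Moreover $L_q\to\infty$ and
\begin{equation}\label{gain}
e^{-q-L_q}\leq e^{-K_q}\psi(e^{q+K_q}).
\end{equation}

For each integer $j$ for which some $q$ has $q+L_q\in[j,j+1)$, let $q_j$ be the largest such $q$. Any other such $q$ has $L_q\geq L_{q_j}+(q_j-q-1)$. By Lemma \ref{V}(c), these $q$ together contribute $O(V(L_{q_j}))$ to the series. Keeping the $q_j$ with $j$ of a suitable parity, we get a set $\mathcal Q$ that satisfies \eqref{sep} and on which the series still diverges. By Lemma \ref{V}(a), the terms with $ML_q>q$ have a finite sum, and we remove them from $\mathcal Q$. Then $q-s\geq0$ for every index $(q,s)$.

Lemma \ref{V}(a) also shows that the reduced $s>ML_q$ contribute $\ll e^{-\kappa L_q}e^{-2\delta L_q}=o(V(L_q))$ to $V(L_q)$. Hence $\sum_\lambda P_\lambda=\infty$. We have $m(E_\lambda)\asymp P_\lambda$ by Lemma \ref{measure}. Let $\mathcal F_Q$ be the set of indices with $q\leq Q$. Since $m$ is finite, the divergence Borel--Cantelli lemma \cite[Chapter 1, Lemma 5]{Spr79} and Theorem \ref{thm3} give
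$$m\Bigl(\limsup_\lambda E_\lambda\Bigr)\geq\limsup_{Q\to\infty}\frac{\bigl(\sum_{\lambda\in\mathcal F_Q}m(E_\lambda)\bigr)^2}{\sum_{\lambda,\lambda'\in\mathcal F_Q}m(E_\lambda\cap E_{\lambda'})}>0.$$

Let $v\in\limsup E_\lambda$, $x=v^+$ and $c=R+d(v(0),o)$. By (H1), there are indices $(q,s)$ with arbitrarily large $q$, and elements $g\in G$, such that
$$d(x_{q-s},g(y_s))\leq c,\qquad d(x_{q+L_q},g(y_{2s+L_q}))\leq c.$$
The first inequality gives $|g|\leq q+c$, and Lemma \ref{follow} gives $|x-gy|\ll_ce^{-q-L_q}$. By \eqref{gain}, inequality \eqref{star} holds for any given $K$ once $q$ is large. Unless $x\in Gy$, infinitely many distinct $g$ arise in this way. Thus $v^+\in W^*\cup Gy$ for a set of $v$ of positive $\nu$-measure. As $\mu(Gy)=0$, we conclude that $\mu(W^*)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
By (G3), the series \eqref{FSU} converges if and only if $\sum_qP_0(\ell_q)$ does.

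\begin{lemma}\label{ratio}
The point $y$ is regular if and only if $V/P_0$ is bounded. If $y$ is not regular, there is a witness $\psi$ with $t\psi(t)$ non-increasing.
\end{lemma}
\begin{proof}
If the ratio is bounded, then $y$ is regular by Theorem \ref{thm1}. Suppose that it is unbounded. It is bounded on bounded sets by Lemma \ref{V}(a), so there are increasing numbers $r_i$ with $V(r_i)\geq2^iP_0(r_i)$. Put $q_1=0$ and $q_{i+1}=q_i+\lceil1/V(r_i)\rceil$, and let
$$\psi(t)=e^{-r_i}/t\qquad(e^{q_i}\leq t<e^{q_{i+1}}).$$
The block $q_i\leq q<q_{i+1}$ contributes at least $1$ to $\sum V(\ell_q)$ and $O(2^{-i})$ to $\sum P_0(\ell_q)$. So \eqref{FSU} converges, while $\mu(W_y(\psi))=1$ by Theorem \ref{thm1}.
\end{proof}

Fix a rank $k$ with $|k-\delta|=b$. Let $\Lambda_0$ be the set of non-parabolic $y\in\Lambda$ whose ray goes arbitrarily deep into horoballs of rank $k$. Define
$$J(y)=\sum_{s\geq0}\omega(y_s)e^{(2b-\delta)s}.$$

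\begin{lemma}\label{J}
If $J(y)<\infty$, then $y$ is regular. If $y\in\Lambda_0$ and $J(y)=\infty$, then $y$ is not regular.
\end{lemma}
\begin{proof}
We have
$$\frac{P_s(\ell)}{P_0(\ell)}=\omega(y_s)e^{-\delta s}\,\frac{\omega(y_{2s+\ell})}{\omega(y_\ell)}\leq\omega(y_s)e^{(2b-\delta)s},$$
so the first claim follows from Lemma \ref{ratio}.

Let $y\in\Lambda_0$ and $N\in\mathbb N$. The ray towards $y$ has a finite excursion $(t_0,t_1)$ into a horoball of rank $k$, with $t_0\geq N$ and $t_1-t_0\geq4N$. Take $\ell=t_0$ if $k\geq\delta$, and $\ell=(t_0+t_1)/2$ if $k<\delta$. Every $s\leq N$ is $\ell$-reduced, since $t_0\in[s,2s+\ell]$. For these $s$, (H4) gives $\omega(y_{2s+\ell})\asymp e^{2bs}\omega(y_\ell)$. Therefore
$$\frac{V(\ell)}{P_0(\ell)}\gg\sum_{s=0}^N\omega(y_s)e^{(2b-\delta)s}.$$
If $J(y)=\infty$, the right side is unbounded, and Lemma \ref{ratio} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
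Put $a=\max\{0,k_{\max}-\delta\}$. Since $b=\max\{k_{\max}-\delta,\ \delta-k_{\min}\}$, the condition in (i) is equivalent to $a+2b<\delta$, and the condition in (ii) is equivalent to $2b<\delta$.

(i) We always have $\omega(y_s)\leq e^{as}$. So if $a+2b<\delta$, then $J(y)$ is finite for every $y$, and every $y$ is regular.

Suppose that $a+2b\geq\delta$, so that $J(y)\geq\sum_s\omega(y_s)e^{-as}$. If $a>0$, then $J(y)=\infty$ for every parabolic point $y$ of rank $k_{\max}$. If $a=0$, then $J(y)=\infty$ for every non-parabolic $y$, because $y_t$ is thick for arbitrarily large $t$. In both cases $\{J=\infty\}$ is dense in $\Lambda$, and it is a $G_\delta$ set because each $\omega(y_s)$ is continuous in $y$. Likewise, the set of $y$ whose ray goes arbitrarily deep into horoballs of rank $k$ is a $G_\delta$ set containing the dense set of parabolic points of rank $k$. As $\Lambda$ is perfect and has only countably many parabolic points, $\Lambda_0\cap\{J=\infty\}$ is residual. By Lemma \ref{J}, none of its points is regular.

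(ii) By the Khintchine theorem and the logarithm law of Stratmann and Velani \cite{SV95}, for $\mu$-almost every $y$ the ray goes arbitrarily deep into each cusp and satisfies $\rho(y_t)=O_y(\log t)$ as $t\to\infty$. Such a $y$ belongs to $\Lambda_0$. It has $\omega(y_s)=e^{o(s)}$, and $\omega(y_s)\asymp1$ for infinitely many $s$. Hence $J(y)<\infty$ if and only if $2b<\delta$, and Lemma \ref{J} gives (ii).

The last assertion of the theorem is part of Lemma \ref{ratio}.
\end{proof}

\end{document}
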